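\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}
\nc{\LS}{\on{LS}}
\nc{\QCoh}{\on{QCoh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\Perf}{\on{Perf}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\Poinc}{\on{Poinc}}
\nc{\Spec}{\on{Spec}}
\nc{\Aut}{\on{Aut}}
\nc{\cd}{\on{cd}}
\nc{\fs}{\on{fs}}
\nc{\CHom}{\mathcal{H}om}
\nc{\cG}{{\check G}}
\nc{\BL}{\mathbb{L}}
\nc{\BP}{\mathbb{P}}
\nc{\BD}{\mathbb{D}}
\nc{\BZ}{\mathbb{Z}}
\nc{\bD}{\mathbf{D}}
\nc{\sL}{\mathsf{L}}
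\nc{\sR}{\mathsf{R}}
\nc{\CF}{\mathcal{F}}
\nc{\CN}{\mathcal{N}}
\nc{\CO}{\mathcal{O}}
\nc{\CQ}{\mathcal{Q}}
\nc{\CV}{\mathcal{V}}
\nc{\CY}{\mathcal{Y}}
\nc{\fm}{\mathfrak{m}}
\nc{\fp}{\mathfrak{p}}

\begin{document}

\title[The amplitude of the Langlands functor]{The cohomological amplitude \\ of the geometric Langlands functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The construction of the de Rham geometric Langlands functor rests on a theorem of Gaitsgory and Raskin, which says that its coarse version has finite cohomological amplitude. We compute this amplitude for every reductive group and every genus. After a normalizing shift it is exactly $[-h,0]$, where $2h$ is the dimension of the moduli space $M$ of local systems. More precisely, the left amplitude along any closed subvariety $Z\subset M$ equals the coherent cohomological dimension of $Z$, and we show that the latter is at most $\frac12\dim Z$. We also prove a local bound on the right in terms of the holonomic defect.
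\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{The amplitude of the Langlands functor}

\sssec{}
Fix an algebraically closed field $k$ of characteristic $0$, a smooth connected projective curve $X$ of genus $g$ over $k$, and a connected reductive group $G$. Write
$$\bD:=\Dmod_{\frac12}(\Bun_G),\qquad \LS:=\LS_\cG$$
for the automorphic category and the derived stack of de Rham $\cG$-local systems.

In \cite{GLC1}, Gaitsgory and Raskin obtain the Langlands functor $\BL_G:\bD\to\IndCoh_\Nilp(\LS)$ by lifting a functor
$$\BL_{G,\on{coarse}}:\bD\to\QCoh(\LS).$$
The lift exists because of their main theorem \cite[Theorem 1.6.2]{GLC1}: the image of a compact object is bounded below. They deduce this from the finiteness of the left cohomological amplitude of $\BL_{G,\on{coarse}}$ \cite[Theorem 2.1.2]{GLC1}, and they ask for the true value of that amplitude \cite[Question 2.1.5]{GLC1}. This paper answers the question.

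\sssec{}
Put
$$C:=\dim\Bun_G-\dim\Bun_{N,\rho(\omega_X)},\qquad \sL:=\BL_{G,\on{coarse}}[C].$$
With this shift the functor is t-exact on objects with nilpotent singular support \cite{FR}. Put
$$h:=\begin{cases}(g-1)\dim G+\dim Z_G & \text{if } g\geq2,\\ \on{rk}G & \text{if } g=1,\\ 0 & \text{if } g=0.\end{cases}$$
In each case $h$ is the dimension of the Hitchin base.

\begin{thm}\label{t:main}
The cohomological amplitude of $\sL$ is exactly $[-h,0]$. That is, $\sL$ is right t-exact, $\sL[-h]$ is left t-exact, and there exist $\CF_0,\CF_1\in\bD^\heartsuit$ with
$$H^0(\sL(\CF_0))\neq0,\qquad H^{-h}(\sL(\CF_1))\neq0.$$
\end{thm}

\sssec{}
Thus the best integer $d$ in \cite[Theorem 2.1.2]{GLC1} is $h-C$. For comparison, suppose that $G$ is semisimple and $g\geq2$. The bounds for $\sL$ obtained in \cite{GLC1} are then $-2h$ on the left (Remark 2.1.3 there) and an unspecified constant on the right (Proposition 1.8.2 there).

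\ssec{The amplitude along a subvariety}

\sssec{}
Let $f:\LS^{\on{cl}}\to M$ be the map from the classical stack underlying $\LS$ to Simpson's moduli space. The scheme $M$ is quasi-projective, of dimension $2h$.

For a closed subvariety $Z\subset M$, possibly reducible, let $\Gamma_Z$ be the endofunctor of $\QCoh(\LS)$ of local cohomology along $f^{-1}(Z)$. Let $\cd(Z)$ be the largest $q$ such that $H^q(Z,-)$ is non-zero on quasi-coherent (equivalently, coherent) sheaves.

\begin{thm}\label{t:local}
Let $Z\subset M$ be a non-empty closed subvariety.

\smallskip\noindent{\em(a)} The functor $\Gamma_Z\circ\sL[-b]$ is left t-exact if and only if $b\geq\cd(Z)$.

\smallskip\noindent{\em(b)} We have $\cd(Z)\leq\frac12\dim Z$, with equality for $Z=M$.
\end{thm}

Part (b) concerns the variety $M$ alone, but our proof of it passes through the Langlands equivalence.

\sssec{}
The bound on the right also has a local form. Following \cite{Ra}, a D-module on a smooth scheme $S$ has \emph{holonomic defect $\leq\delta$} if it is a union of coherent submodules whose singular supports have dimension $\leq\dim S+\delta$. An object of $\bD$ has this property if its cohomologies have it on every smooth chart. For $\delta=0$ we obtain the ind-holonomic objects.

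For a point $\eta$ of the scheme $M$, let $\dim\eta$ be the dimension of its closure. For $K\in\QCoh(\LS)$, let $K_\eta$ be the localization of $K$ over $\eta$ (see Sect.~\ref{sss:loc}).

\begin{thm}\label{t:defect}
Let $\CF\in\bD^{\leq0}$ have holonomic defect $\leq\delta$. Then for every $\eta\in M$,
$$H^i(\sL(\CF))_\eta=0\quad\text{for}\quad i>\delta-\tfrac12\dim\eta.$$
\end{thm}

For $\delta=0$, the bounds in Theorems \ref{t:local} and \ref{t:defect} are the two conditions that define a perverse coherent sheaf of middle perversity \cite{AB,Ka}, with dimensions measured on $M$. They hold on the whole of $\LS$, including the reducible locus, where the stack is singular or derived. Here is a consequence.

\begin{cor}\label{c:hol}
Let $\CF\in\bD^\heartsuit$ be ind-holonomic. Suppose that $\sL(\CF)_\eta\neq0$, while $\sL(\CF)_{\eta'}=0$ for every proper generization $\eta'$ of $\eta$. Let $Z$ be the closure of $\eta$. Then $\dim Z=2\cd(Z)$, and $\sL(\CF)_\eta$ is concentrated in the single degree $-\frac12\dim Z$.
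\end{cor}

\ssec{The method, and earlier work}

\sssec{}
Embed $M$ in a projective space $\BP$, and let $S\to\Bun_G$ be a smooth affine chart. A coherent sheaf on $\LS$ supported over $Z$ gives rise, through the left adjoint of $\sL$, to a family of D-modules on $S$ parametrized by $Z$. The main observation is that the direct image of this family to $\BP$ is still coherent, although its fibers outside $Z$ vanish. A model example is the family $e^{tx}$, for $t\in\mathbb A^1\subset\BP^1$.

Coherence allows us to reduce modulo a large prime $p$. The family then becomes a coherent sheaf on $T^*S^{(1)}\times\BP$, and the fibers of its support over $T^*S^{(1)}$ are \emph{complete} subvarieties of the reduction of $Z$. In characteristic $0$ the variety $Z$ is Stein, by the Riemann--Hilbert correspondence. Comparing \'etale cohomology, we find that those complete subvarieties have dimension at most $\frac12\dim Z$.

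\sssec{}
The closest earlier results are the bounds of \cite{GLC1} and the exactness theorem of F\ae rgeman and Raskin \cite{FR}; we use both. The idea of reducing to \cite{FR} by taking fibers is from \cite{GLC1}. We also use the fact that $\BL_G$ is an equivalence, whose proof was completed in \cite{GLC5}. The left t-exactness of $\sL[-h]$ does not depend on that fact.

For holonomic D-modules on an abelian variety, Schnell \cite{Sch} proved that the Fourier--Mukai transform is a perverse coherent sheaf. This contains the holonomic case of our half-dimension bounds when $G$ is a torus, and it suggested their form. His proof uses the linearity of cohomology support loci. Bhatt, Schnell and Scholze \cite{BSS} gave a proof for perverse sheaves in which a different Stein space appears, namely the universal cover of the abelian variety. The study of a D-module through the support of its reduction modulo $p$ is taken from Kontsevich \cite{Ko} and Bitoun \cite{Bit}.

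\begin{rem}
Theorem \ref{t:main} differs from two side comments on tori in \cite{GLC1}, so let us check that case directly. On an abelian variety of dimension $g$, the direct image of the Fourier--Laumon transform along the affine map to the dual variety is the Fourier--Mukai transform of the underlying $\CO$-module. It therefore lives in degrees $[0,g]$, and local systems go to degree $g$. So in \cite[Remark 2.3.9]{GLC1} it is left, rather than right, t-exactness that fails.

Also, for $G=T$ we get $d=\dim T$, rather than the value $0$ of \cite[Sect.~2.1.4]{GLC1}. The difference comes from the factor $BT$ of $\Bun_T$: the !-fiber of an object of $\Dmod(BT)^\heartsuit$ lies in degree $-\dim T$.
\end{rem}

\ssec{Contents}

\sssec{}
Sect.~\ref{s:recall} lists the results that we quote. Sect.~\ref{s:families}, which does not involve $\Bun_G$, contains the vanishing theorem for families of D-modules. In Sect.~\ref{s:right} we prove that $\sL$ is right t-exact. Theorems \ref{t:main} and \ref{t:local} are proved in Sect.~\ref{s:left}, and Theorem \ref{t:defect} in Sect.~\ref{s:defect}.

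\sssec{Notations and conventions}
Categories are $k$-linear DG categories, and functors are derived. We write $\CHom$ for the complex of morphisms. For a real number $c$, the notation $K\leq c$ means that $K$ is concentrated in degrees $\leq\lfloor c\rfloor$, and $K\geq c$ that it is concentrated in degrees $\geq\lceil c\rceil$. The words \emph{sheaf} and \emph{module} refer to objects of the heart.

We identify $\bD$ with $\Dmod(\Bun_G)$ as in \cite[Sect.~1.1.5]{GLC1}. A \emph{chart} is a smooth map $s:S\to\Bun_G$ of pure relative dimension $e$, with $S$ affine. We put $s^\dagger:=s^![-e]$. The t-structure on $\bD$ is the one for which all the functors $s^\dagger$ are t-exact.

\section{Recollections}\label{s:recall}

This section collects what we need to know about the Langlands functor and about the space $M$.

\ssec{The Langlands functor}

\sssec{}
Denote by $\star$ the spectral action of $\QCoh(\LS)$ on $\bD$. Let
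$$\fp:\Bun_{N,\rho(\omega_X)}\to\Bun_G,\qquad \chi:\Bun_{N,\rho(\omega_X)}\to\mathbb G_a,\qquad \Poinc:=\fp_!\chi^*(\exp)$$
be as in \cite[Sect.~1.3]{GLC1}; the $*$-fibers of $\exp$ lie in degree $0$. We quote four facts.

\medskip\noindent(L1) The functor $\sL$ is continuous and $\QCoh(\LS)$-linear. Its left adjoint is $\sL^L(E)=E\star\Poinc[-C]$. It factors through the tempered quotient of $\bD$. See \cite[Sects.~1.4 and 5.1]{GLC1}.

\medskip\noindent(L2) Some shift of $\sL$ is left t-exact \cite[Theorem 2.1.2]{GLC1}.

\medskip\noindent(L3) The subcategory $\bD_\Nilp\subset\bD$ of objects with nilpotent singular support is stable under truncations, and its objects are ind-holonomic. It contains $E\star\CF$ whenever $E$ is set-theoretically supported on $\LS^{\on{restr}}$ \cite[Proposition 14.5.3]{AGKRRV}. The restriction of $\sL$ to $\bD_\Nilp$ is t-exact; this is due to \cite{FR}, see \cite[Theorem 2.3.8]{GLC1}.

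\medskip\noindent(L4) The functor $\BL_G$ is a $\QCoh(\LS)$-linear equivalence \cite{GLC5}, and $\BL_{G,\on{coarse}}$ is its composition with the natural functor $\Psi:\IndCoh(\LS)\to\QCoh(\LS)$.

\medskip
By \cite{AG}, the compact objects of $\IndCoh_\Nilp(\LS)$ are the objects of $\Coh(\LS)$ that belong to it, and the restriction of $\Psi$ to $\IndCoh_\Nilp(\LS)$ has a fully faithful left adjoint. So (L4) implies that $\sL$ takes compact objects to $\Coh(\LS)$, and that
\begin{equation}\label{e:ff}
\sL\circ\sL^L\simeq\on{Id}.
\end{equation}
We use $\Psi$ to identify the bounded below parts of $\IndCoh(\LS)$ and $\QCoh(\LS)$.

\ssec{The moduli space of local systems}

\sssec{}\label{sss:M}
We use the following results of Simpson \cite[Sects.~6, 7 and 9]{Sim}. The stack $\LS^{\on{cl}}$ is the quotient by $\cG$ of the scheme of local systems framed at a point of $X$. This scheme has a good quotient $M$, which is quasi-projective. Two local systems have the same image in $M$ if and only if their semisimplifications are isomorphic. The construction is algebraic and commutes with extension of the ground field. For $k=\mathbb C$, the analytic space $M^{\on{an}}$ is isomorphic to that of the character variety, which is affine.

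Fix a locally closed embedding of $M$ into a projective space $\BP$. We denote the map $\LS^{\on{cl}}\to\BP$ also by $f$. Let $\iota:\LS^{\on{cl}}\to\LS$ be the embedding; it identifies sheaves on the two stacks. We say that an object is \emph{supported over $Z$} if it is set-theoretically supported on $f^{-1}(Z)$.

The connected components of $\LS^{\on{restr}}$ are the formal completions of $\LS$ along the loci with fixed semisimplification \cite[Sects.~3.7 and 4.1]{AGKRRV}. Hence (L3) applies to any object supported over a closed point of $M$.

\sssec{}
Fix a prime $\ell$. We will consider the following condition on a variety $Z$:
\begin{equation}\label{e:Stein}
H^i_{\text{\'et}}(Z,\BZ/\ell)=0\quad\text{for all } i>\dim Z.
\end{equation}

\begin{lem}\label{l:M}
Every closed subvariety of $M$ satisfies \eqref{e:Stein}. Moreover, $\dim M\leq2h$.
\end{lem}

\begin{proof}
For the first assertion we may take $k=\mathbb C$, by the Lefschetz principle. Then $Z^{\on{an}}$ is a closed analytic subspace of a Stein space, and so it is Stein. By \cite{Ham} it has the homotopy type of a CW complex of dimension $\leq\dim Z$.

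Every $k$-point of $M$ comes from an irreducible local system $\sigma$ for one of the finitely many standard Levi subgroups $L\subset\cG$. The groups $H^0$ and $H^2$ of the adjoint local system $\mathfrak l_\sigma$ have dimension $\dim Z_L$. Therefore the irreducible $L$-local systems sweep out a subset of $M$ of dimension at most
$$\dim H^1_{\on{dR}}(X,\mathfrak l_\sigma)=(2g-2)\dim L+2\dim Z_L.$$
This is at most $2h$. For $g\geq2$ one uses here that $\dim\cG-\dim L\geq2(\dim Z_L-\dim Z_\cG)$.
\end{proof}

The well-known equality $\dim M=2h$ will be recovered in Sect.~\ref{ss:end}.

\sssec{}\label{sss:loc}
For an affine open $V\subset M$, let $j_V$ be the embedding of the open substack of $\LS$ lying over $V$. It is an affine morphism. For $\eta\in M$ put
$$K_\eta:=\underset{V\ni\eta}{\on{colim}}\ (j_V)_*j_V^*(K).$$
The functor $K\mapsto K_\eta$ is t-exact.

\ssec{The right adjoint}

\sssec{}
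Let $\Psi_{\on{all},\Nilp}$ be the right adjoint of the embedding $\IndCoh_\Nilp(\LS)\subset\IndCoh(\LS)$. Define
$$\sR:=\BL_G^{-1}\circ\Psi_{\on{all},\Nilp}[-C]:\IndCoh(\LS)\to\bD.$$
This functor is continuous and $\QCoh(\LS)$-linear, and $\sL\circ\sR\simeq\Psi$.

\begin{lem}\label{l:R}
{\em(a)} For $\CF\in\bD$ and $K$ bounded below, $\CHom(\CF,\sR(K))\simeq\CHom(\sL(\CF),K)$.

\smallskip\noindent{\em(b)} If $K\in\Coh(\LS)$ is supported over a closed point of $M$, then $\sR(K)\in\bD_\Nilp$.
\end{lem}

\begin{proof}
The left-hand side of (a) is $\CHom_{\IndCoh(\LS)}(\BL_G(\CF)[C],K)$, and $\Psi$ maps it to the right-hand side. For compact $\CF$ this map is an isomorphism, as both arguments are bounded below. Both sides take colimits in $\CF$ to limits, which gives the general case.

In (b), let $m$ be the point. We have $K\simeq\Gamma_m(\CO_{\LS})\otimes K$. Hence $\sR(K)\simeq\Gamma_m(\CO_{\LS})\star\sR(K)$, and (L3) applies.
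\end{proof}

\section{Families of D-modules over a projective space}\label{s:families}

In this section $S$ is any smooth affine $k$-scheme of pure dimension, and $D$ is its ring of differential operators. We let $\BP$ be any projective space, and $Z\subset\BP$ a non-empty locally closed subvariety.

\ssec{The fiberwise support}

\sssec{}
Let $Y\subset\BP$ be open. A \emph{coherent family} over $Y$ is an $\CO_Y$-quasi-coherent, locally finitely generated $D\otimes\CO_Y$-module. These form an abelian category, because $D\otimes B$ is Noetherian for every finitely generated commutative $k$-algebra $B$.

For $m\in Y(k)$, let $\fm$ be its ideal and $k_m$ its skyscraper sheaf. Define the \emph{fiberwise support} of a coherent family by
$$\fs(\CN):=\{m\in Y(k)\mid \CN/\fm\CN\neq0\}.$$
This set need not be closed.

\begin{lem}\label{l:fs}
{\em(a)} For a short exact sequence $0\to\CN_1\to\CN\to\CN_2\to0$ of coherent families, $\fs(\CN)=\fs(\CN_1)\cup\fs(\CN_2)$.

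\smallskip\noindent{\em(b)} If $\fs(\CN)$ is empty, then $\CN=0$.

\smallskip\noindent{\em(c)} Let $\CN$ be a bounded above complex whose cohomologies are coherent families. Then $\CN\otimes k_m\leq a$ if and only if $m\notin\fs(H^i(\CN))$ for all $i>a$.
\end{lem}

\begin{proof}
We may assume that $Y=\Spec B$.

In (a), the only point to check is that $\CN=\fm\CN$ implies $\CN_1=\fm\CN_1$. The ideal $\fm$ is central and the Rees ring $D\otimes\bigoplus_n\fm^n$ is Noetherian, so the Artin--Rees lemma holds. It gives $\CN_1=\CN_1\cap\fm^n\CN\subset\fm\CN_1$ for $n\gg0$.

For (b), a non-zero $\CN$ has a simple quotient. The algebra $D\otimes B$ has a filtration whose associated graded algebra is commutative and finitely generated. By Quillen's lemma \cite{Qu}, its center acts by scalars on any simple module. So the simple quotient is killed by a maximal ideal of $B$.

For (c), let $\CQ$ be a coherent family with $m\notin\fs(\CQ)$. Each $\on{Tor}^B_j(\CQ,k_m)$ is a subquotient of a finite sum of copies of $\CQ$, and it is killed by $\fm$. By (a) it vanishes, so $\CQ\otimes k_m=0$. Consequently, if $i$ is the largest index with $m\in\fs(H^i(\CN))$, then the top cohomology of $\CN\otimes k_m$ is $H^i(\CN)/\fm H^i(\CN)$, in degree $i$. If there is no such index, then $\CN\otimes k_m=0$.
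\end{proof}

\ssec{A vanishing theorem}

\begin{thm}\label{t:van}
Let $\CN$ be a coherent family over $\BP$ with $\fs(\CN)\subset Z$.

\smallskip\noindent{\em(a)} We have $H^q(\BP,\CN)=0$ for $q>\cd(Z)$.

\smallskip\noindent{\em(b)} If $Z$ satisfies \eqref{e:Stein}, then $H^q(\BP,\CN)=0$ for $q>\frac12\dim Z$.
\end{thm}

\sssec{}
Let $I$ and $J$ be the ideals of the closure $\overline Z$ and of the boundary $W:=\overline Z\setminus Z$. By Lemma \ref{l:fs}(b), the family $\CN$ vanishes outside $\overline Z$, and the family $\CN/J\CN$ is zero. As $\CN$ is locally finitely generated, for some $a$ we get
\begin{equation}\label{e:IJ}
I^a\CN=0,\qquad \CN=J\CN.
\end{equation}

\sssec{Proof of part (a)}
Locally on $\BP$, the local cohomology sheaves of $\CN$ along $W$ are colimits of Koszul cohomologies of $\CN$. Each of the latter is a coherent subquotient of a finite sum of copies of $\CN$, and is killed by a power of $J$. It vanishes by Lemma \ref{l:fs}(a,b). Thus $\Gamma(\BP,\CN)\simeq\Gamma(\BP\setminus W,\CN)$. On $\BP\setminus W$, the powers of $I$ give a finite filtration of $\CN$ whose subquotients are quasi-coherent sheaves on $Z$. \qed

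\ssec{Proof of Theorem \ref{t:van}(b)}

We first pass to positive characteristic, and then bound the fibers of the support. Put $d:=\dim Z$.

\sssec{}
Choose a finitely generated subring $R\subset k$, containing $\frac1\ell$, over which the smooth affine scheme $S$ and the closed subschemes $W\subset\overline Z\subset\BP$ are defined. Put $Z_R:=\overline Z_R\setminus W_R$. Let $D_R$ be the ring of crystalline differential operators on $S_R$, i.e., the enveloping algebra of the Lie algebroid of vector fields. It is filtered, with associated graded algebra $\CO(T^*S_R)$. In particular it is Noetherian.

The family $\CN$ is the cokernel of a map between finite sums of families $D\otimes\CO(n)$. After enlarging $R$, it therefore comes from a coherent $D_R\otimes_R\CO_{\BP_R}$-module $\CN_R$. After inverting an element of $R$, the equalities \eqref{e:IJ} hold for $\CN_R$.

\sssec{}
Each $H^q(\BP_R,\CN_R)$ is a finitely generated $D_R$-module. Indeed, this is clear for $D_R\otimes_R\CO(n)$. Every coherent module is a quotient of a finite sum of these, so the claim follows by descending induction on $q$.

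A finitely generated module over $D_R$, or over a polynomial ring over $D_R$, becomes free over $R$ after inverting a non-zero element. This is generic freeness, applied to the associated graded module of a good filtration. So we may assume that $\CN_R$ is flat over $R$ and that all $H^q(\BP_R,\CN_R)$ are free over $R$. The \v Cech complex then shows that these modules commute with any base change.

By Deligne's generic base change theorem \cite[Th\'eor\`eme 1.9]{De}, we may also assume that the higher direct images of $\BZ/\ell$ along $Z_R\to\Spec R$ are locally constant and commute with base change.

Choose a homomorphism from $R$ to a field $\kappa=\overline{\mathbb F}_p$. By freeness, it suffices to show that
$$H^q(\BP_\kappa,\CN_\kappa)=0\quad\text{for } q>d/2.$$

\sssec{}\label{sss:complete}
We claim that every complete subvariety $Y\subset Z_\kappa$ has dimension at most $d/2$.

By \eqref{e:Stein} and the choice of $R$, we have $H^i_{\text{\'et}}(Z_\kappa,\BZ/\ell)=0$ for $i>d$. The same then holds with coefficients $\BZ/\ell^n$, for every $n$. Let $Y$ be integral of dimension $q$. The class
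$$c_1(\CO(1))^q\in H^{2q}_{\text{\'et}}(Z_\kappa,\BZ/\ell^n(q))$$
takes the value $\deg Y$ on $Y$. This value is non-zero in $\BZ/\ell^n$ for $n\gg0$. Hence $2q\leq d$.

\sssec{}
The ring $D_\kappa$ is a finite module over its center $A$, which is a finitely generated $\kappa$-algebra \cite[Sects.~1 and 2]{BMR}. In local coordinates, $A$ is generated by the $p$-th powers of functions and by the $\partial_i^p$. Thus $\CN_\kappa$ is a coherent sheaf on $\Spec A\times\BP_\kappa$.

Let $\Sigma$ be its support, a closed subset. By \eqref{e:IJ} and Nakayama's lemma, $\Sigma$ is contained in $\Spec A\times\overline Z_\kappa$ and is disjoint from $\Spec A\times W_\kappa$. So the fiber of $\Sigma$ over a closed point of $\Spec A$ is a complete subvariety of $Z_\kappa$. By Sect.~\ref{sss:complete} it has dimension at most $d/2$.

The theorem on formal functions now shows that the direct images of $\CN_\kappa$ to $\Spec A$ vanish in degrees $>d/2$. \qed

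\ssec{Consequences for functors}

\sssec{}\label{sss:kernel}
Let $\Phi:\Perf(\BP)\to\Dmod(S)$ be an exact functor. Call it \emph{$Z$-admissible} if:
\begin{itemize}
\item every $\Phi(A)$ is bounded above and has coherent cohomologies;
\item $\Phi(k_m)=0$ for all $m\in\BP(k)$ outside $Z$.
\end{itemize}

The ind-extension of $\Phi$ is given by a kernel $\CN_\Phi\in\Dmod(S)\otimes\QCoh(\BP)$. That is,
$$\Phi(A)\simeq\Gamma(\BP,\CN_\Phi\otimes A),\qquad \CN_\Phi=(\Phi\otimes\on{Id})(\CO_\Delta).$$
By Beilinson's resolution of the diagonal \cite{Bei}, the object $\CN_\Phi$ is a finite extension of objects $\Phi(A)\boxtimes B$ with $A,B\in\Perf(\BP)$.

Suppose that $\Phi$ is $Z$-admissible. It follows that $\CN_\Phi$ is bounded above and that its cohomologies are coherent families over all of $\BP$. It is bounded if all the $\Phi(A)$ are. By Lemma \ref{l:fs}(c), we have $\fs(H^i(\CN_\Phi))\subset Z$ for every $i$.

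\begin{prop}\label{p:upper}
Let $Z$ satisfy \eqref{e:Stein}, and let $\Phi$ be $Z$-admissible. If $\Phi(k_m)\leq0$ for all $m\in\BP(k)$, then
$$\Phi(\CO_\BP)\leq\min\left(\cd(Z),\tfrac12\dim Z\right).$$
\end{prop}

\begin{proof}
Lemma \ref{l:fs}(b,c) gives $\CN_\Phi\leq0$. Apply Theorem \ref{t:van} to its cohomologies, and use that $\Gamma(\BP,-)$ has finite cohomological dimension.
\end{proof}

\sssec{}
The next statement is dual to the previous one. It is needed only for Theorem \ref{t:defect}. We write $A^\vee$ for the dual of a perfect complex, so that $k_m^\vee\simeq k_m[-\dim\BP]$.

\begin{prop}\label{p:lower}
Let $Z$ satisfy \eqref{e:Stein}, and put $d=\dim Z$. Let $\Phi$ be $Z$-admissible, with all $\Phi(A)$ bounded. Let $t$ be a section of $\CO(e)$, $e>0$. Assume that $\Phi(k_m^\vee)$ is holonomic and $\geq d$ whenever $t(m)\neq0$. Then for every coherent $D$-module $F$ of holonomic defect $\leq\delta$,
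$$\CHom\bigl(F,\ \underset{n}{\on{colim}}\ \Phi(\CO(ne))\bigr)\geq\tfrac d2-\delta,$$
where the transition maps are given by $t$.
\end{prop}

\begin{proof}
Let $\BD$ denote Verdier duality on bounded coherent complexes of $D$-modules. It is exact on holonomic modules, and $\BD F\geq-\delta$; see \cite[Sect.~2]{Ra}.

The functor $\Phi'(A):=\BD\Phi(A^\vee)$ is again $Z$-admissible, and its kernel $\CN'$ is bounded. If $t(m)\neq0$, then $\Phi'(k_m)\leq-d$. By Lemma \ref{l:fs}(b,c), for $i>-d$ the family $H^i(\CN')$ vanishes on the locus $t\neq0$. It is therefore killed by a power of $t$.

Consider the exact contravariant functor
$$T(\CQ):=\underset{n}{\on{colim}}\ \CHom\bigl(\Gamma(\BP,\CQ(-ne)),\BD F\bigr).$$
Since $F$ is compact, the complex that we have to estimate is $T(\CN')$. It is a finite extension of the complexes $T(H^i(\CN')[-i])$. For $i>-d$ these vanish, since a power of $t$ acts by zero. For $i\leq-d$, Theorem \ref{t:van}(b) gives
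$$\Gamma\bigl(\BP,H^i(\CN')(-ne)\bigr)[-i]\leq i+\tfrac d2\leq-\tfrac d2.$$
Hence $T(H^i(\CN')[-i])\geq\frac d2-\delta$.
\end{proof}

\section{The bound on the right}\label{s:right}

Here we prove that $\sL$ is right t-exact, and that so is its composition with global sections.

\ssec{Right t-exactness of the Langlands functor}

\begin{prop}\label{p:right}
The functor $\sL$ is right t-exact, and the functor $\sR$ is left t-exact. There exists $\CF_0\in\bD^\heartsuit$ for which $\sL(\CF_0)$ is a non-zero sheaf.
\end{prop}

\sssec{}\label{sss:fiber}
First let $K$ be a coherent sheaf supported over a closed point of $M$. By Lemma \ref{l:R}(b), the object $\CF:=\tau^{<0}\sR(K)$ lies in $\bD_\Nilp$. By (L3) we have $\sL(\CF)\leq-1$. So the map $\CF\to\sR(K)$ is zero by Lemma \ref{l:R}(a). This means that $\sR(K)\geq0$.

Moreover, $\sL(\sR(K))\simeq K$, and so $\sL(H^0\sR(K))\simeq K$ by (L3). Taking $K\neq0$ gives the last assertion of the proposition.

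\sssec{}\label{sss:compact}
Next let $\CF\in\bD^{\leq0}$ be compact, so that $\sL(\CF)\in\Coh(\LS)$. Suppose that its top cohomology $E$ lies in a degree $a>0$. Choose a $k$-point in the support of $E$, and let $m$ be its image in $M$. Then $K:=E/\fm E$ is non-zero, and we obtain a non-zero map $\sL(\CF)\to K[-a]$. It corresponds to a non-zero map $\CF\to\sR(K)[-a]$, which contradicts Sect.~\ref{sss:fiber}. Thus $\sL(\CF)\leq0$.

\sssec{}
By \cite{DG1}, the stack $\Bun_G$ is a union of quasi-compact opens $j:U\to\Bun_G$ for which $j^*$ has a left adjoint $j_!$. Let $\mathbf{ind}$ be the left adjoint of the forgetful functor $\Dmod(U)\to\IndCoh(U)$; the latter is t-exact and conservative. For $A\in\Coh(U)^{\leq0}$, the object $j_!\mathbf{ind}(A)$ is compact and connective. Such objects $A$ generate $\IndCoh(U)^{\leq0}$ under colimits \cite{DG2}. Consequently, an object $\CF'\in\bD$ is $\geq0$ as soon as $\CHom(\CF,\CF')\geq0$ for all compact connective $\CF$.

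By Sect.~\ref{sss:compact} and Lemma \ref{l:R}(a), this criterion applies to $\sR(K)$ for every $K\geq0$. So $\sR$ is left t-exact.

Finally, let $\CF\leq0$ be arbitrary, and put $K:=\tau^{>0}\sL(\CF)$. The map $\sL(\CF)\to K$ corresponds to a map $\CF\to\sR(K)$ whose target is $\geq1$. It is therefore zero, and so $K=0$. This proves Proposition \ref{p:right}. \qed

\ssec{The Whittaker coefficient}

The argument for the following proposition is that of \cite[Sect.~8]{FR}. We give it because we need the statement for arbitrary D-modules.

\begin{prop}\label{p:coeff}
If $\CF\in\bD^{\leq0}$, then $\Gamma(\LS,\sL(\CF))\leq0$.
\end{prop}

\begin{proof}
Put $n:=\dim\Bun_G$ and fix $x\in X(k)$. For a dominant coweight $\lambda$, consider the stack $\CY_\lambda:=\Bun_{N,\rho(\omega_X)(-\lambda x)}$, with its maps $\fp_\lambda$ to $\Bun_G$ and $\chi_\lambda$ to $\mathbb G_a$. Put
$$P_\lambda:=(\fp_\lambda)_!\,\chi_\lambda^*(\exp)[\dim\CY_\lambda],$$
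so that $\sL^L(\CO_{\LS})=P_0[-n]$. The geometric Casselman--Shalika formula (\cite{FGV}; see also \cite[Sect.~5]{FR}) says that $P_\lambda\simeq\CV\star P_0$. Here $\CV$ is the vector bundle on $\LS$ attached to the point $x$ and the irreducible representation of $\cG$ corresponding to $\lambda$. Thus
\begin{equation}\label{e:CS}
\Gamma(\LS,\CV^\vee\otimes\sL(-))\simeq\CHom(P_\lambda,-)[n].
\end{equation}

Choose $\lambda$ with $\langle\alpha,\lambda\rangle>2g-2$ for all simple roots $\alpha$. The line bundles attached to the positive roots then have negative degree. The central series of $N$ exhibits $\CY_\lambda$ as an iterated torsor under vector groups. So it is a smooth affine scheme, say of dimension $e$.

The functor $\fp_\lambda^!$ takes $\bD^{\leq0}$ to degrees $\leq n-e$. On $\CY_\lambda$, the functor of maps out of the rank one connection $\chi_\lambda^*(\exp)[e]$ is computed by a de Rham complex, and has amplitude $[0,e]$. Hence \eqref{e:CS} is right t-exact.

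By \cite[Theorem E]{FR}, the tempered quotient of $\bD$ has a t-structure for which the projection from $\bD$ and the Hecke functor $\CV\star-$ are t-exact. So for $\CF\leq0$, the object $\tau^{>0}(\CV\star\CF)$ vanishes in this quotient. By (L1),
$$\CV\otimes\sL(\CF)\simeq\sL(\tau^{\leq0}(\CV\star\CF)).$$
Applying \eqref{e:CS}, we get $\Gamma(\LS,\CV^\vee\otimes\CV\otimes\sL(\CF))\leq0$. It remains to note that $\CO_{\LS}$ is a direct summand of $\CV^\vee\otimes\CV$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:local}}\label{s:left}

We restate both theorems in terms of the left adjoint $\sL^L$, to which the results of Sect.~\ref{s:families} apply.

\ssec{Strategy of the proof}

\sssec{}
Let $Z\subset M$ be closed and non-empty. Define $b(Z)$ as the supremum of the integers $i$ such that $H^i(\sL^L(E))\neq0$ for some coherent sheaf $E$ supported over $Z$.

\begin{lem}\label{l:b}
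The functor $\Gamma_Z\circ\sL[-b]$ is left t-exact if and only if $b\geq b(Z)$.
\end{lem}

\begin{proof}
For $E$ supported over $Z$ we have
$$\CHom(\sL^L(E),\CF)\simeq\CHom(E,\Gamma_Z\sL(\CF)).$$
If $\Gamma_Z\circ\sL[-b]$ is left t-exact and $E$ is a sheaf, it follows that $\sL^L(E)$ has no non-zero maps to $\bD^{\geq b+1}$. So $b\geq b(Z)$.

Conversely, let $\CF\geq0$. By (L2), the object $\Gamma_Z\sL(\CF)$ is bounded below. If it is non-zero, let $-a$ be its lowest degree, and choose a non-zero coherent subsheaf $E$ of its cohomology in that degree. We obtain a non-zero map $\sL^L(E)\to\CF[-a]$. Hence $a\leq b(Z)$.
\end{proof}

\sssec{}
We will prove the following three inequalities:
\begin{align}
b(Z)&\leq\min\left(\cd(Z),\tfrac12\dim Z\right),\label{e:1}\\
b(Z)&\geq\cd(Z),\label{e:2}\\
b(M)&\geq h.\label{e:3}
\end{align}

\ssec{Proof of \eqref{e:1}}

Fix a chart $s:S\to\Bun_G$.

\begin{lem}\label{l:coh}
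For $K\in\Coh(\LS)$, the object $Q:=s^\dagger\sL^L(K)$ is bounded above and has coherent cohomologies.
\end{lem}

\begin{proof}
The map $s$ is affine, so the right adjoint $s_\dagger$ of $s^\dagger$ is continuous. It is also left t-exact. We have
$$\CHom(Q,-)\simeq\CHom(K,\sL\circ s_\dagger(-)).$$
By (L1) and (L2), the functor $\sL\circ s_\dagger$ is continuous, and left t-exact up to a shift. Since $K$ is bounded, $Q$ has no non-zero maps to objects in sufficiently high degrees. So $Q$ is bounded above. Since $K$ is coherent, $\CHom(Q,-)$ commutes with filtered colimits of uniformly bounded below objects.

Let $H^a(Q)$ be the top cohomology. The projection $Q\to H^a(Q)[-a]$ factors through a coherent submodule, so $H^a(Q)$ is coherent. Coherent modules are compact in $\Dmod(S)$, and hence $\CHom(\tau^{<a}Q,-)$ commutes with the same colimits. We conclude by descending induction.
\end{proof}

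\sssec{}
Let $E$ be a coherent sheaf supported over $Z$, viewed as a sheaf on $\LS^{\on{cl}}$. For $A\in\Perf(\BP)$ put
\begin{equation}\label{e:EA}
E(A):=\iota_*(E\otimes f^*A)\in\Coh(\LS).
\end{equation}
The object $E(k_m)$ vanishes for $m\notin Z$. Together with Lemma \ref{l:coh}, this shows that the functor
$$\Phi(A):=s^\dagger\sL^L(E(A))$$
is $Z$-admissible.

For $m\in Z$, the object $E(k_m)$ is connective and supported over $m$. By (L3), the object $\CF:=\sL^L(E(k_m))$ lies in $\bD_\Nilp$, and $\sL(\tau^{>0}\CF)\geq1$. By adjunction the map $\CF\to\tau^{>0}\CF$ is zero. So $\CF\leq0$, and $\Phi(k_m)\leq0$.

By Lemma \ref{l:M}, we may apply Proposition \ref{p:upper}. It gives
$$s^\dagger\sL^L(E)=\Phi(\CO_\BP)\leq\min\left(\cd(Z),\tfrac12\dim Z\right).$$
The chart was arbitrary, so \eqref{e:1} follows. \qed

\ssec{Proof of \eqref{e:2}}

Let $A$ be a coherent sheaf on $Z$, and let $E$ be its underived pullback to $\LS^{\on{cl}}$. Since $M$ is a good quotient by a reductive group, $\Gamma(Z,A)\simeq\Gamma(\LS,E)$. By \eqref{e:ff}, this is $\Gamma(\LS,\sL(\sL^L(E)))$. We have $\sL^L(E)\leq b(Z)$, so Proposition \ref{p:coeff} gives $\Gamma(Z,A)\leq b(Z)$. \qed

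\ssec{Proof of \eqref{e:3}}

For $g=0$ the inequality follows from \eqref{e:2}, so assume that $g\geq1$. We will compute one fiber of the Poincar\'e object.

\sssec{}
The object $\CO_{\LS}$ is connective and lies in $\Coh(\LS)$. Hence $\sL^L(\CO_{\LS})=\Poinc[-C]$ is $\leq b(M)$. Let $b$ be its top degree. It suffices to show that $b\geq h$.

Let $y\in\Bun_G(k)$ be the bundle induced from $\rho(\omega_X)$. On holonomic objects, $*$-restriction to the locally closed substack $B\!\Aut(y)$ is right t-exact. This substack has dimension $-\dim\Aut(y)$. So the $*$-fiber of $\Poinc[-C]$ at $y$ lies in degrees $\leq b+\dim\Aut(y)$.

By base change, the $*$-fiber of $\Poinc$ at $y$ is the compactly supported cohomology of $\fp^{-1}(y)$ with coefficients in $\chi^*(\exp)$. We check below that $\chi$ vanishes at all points of $\fp^{-1}(y)$. This cohomology is then non-zero in degree $2\dim\fp^{-1}(y)$, and we get
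\begin{equation}\label{e:stalk}
b\geq2\dim\fp^{-1}(y)-\dim\Aut(y)+C.
\end{equation}
A point of $\fp^{-1}(y)$ is a $B$-reduction of $y$ together with an isomorphism between the induced $T$-bundle and $\rho(\omega_X)$. Put $r:=\dim T$.

\sssec{}
Let $g\geq2$. Since $\deg\omega_X>0$, such a reduction is the Harder--Narasimhan reduction of $y$. It is therefore unique, and it is split. So $\chi$ vanishes, and $\dim\fp^{-1}(y)=r$. Put $a:=\dim H^0(X,\mathfrak n_{\rho(\omega_X)})$. Only the simple roots contribute to $H^1(X,\mathfrak n_{\rho(\omega_X)})$, and we have
$$\dim\Aut(y)=r+a,\qquad \dim\Bun_{N,\rho(\omega_X)}=(r-\dim Z_G)-a.$$
The right-hand side of \eqref{e:stalk} equals $\dim\Bun_G+\dim Z_G=h$.

\sssec{}
Let $g=1$. Then $y$ is induced from a $Z_G$-bundle, so $\Aut(y)=G$ and the flag bundle of $y$ is $X\times G/B$. The reductions in question have degree $0$. They are therefore constant, and hence split. So $\chi$ vanishes, and $\dim\fp^{-1}(y)=\dim G/N=\frac12(\dim G+r)$. Since $C=0$, the right-hand side of \eqref{e:stalk} equals $r=h$. \qed

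\ssec{End of the proofs}\label{ss:end}

\sssec{}
By \eqref{e:1} and \eqref{e:2}, we have $b(Z)=\cd(Z)\leq\frac12\dim Z$. By \eqref{e:3} and Lemma \ref{l:M},
$$h\leq b(M)=\cd(M)\leq\tfrac12\dim M\leq h.$$
In view of Lemma \ref{l:b}, this proves Theorem \ref{t:local}. \qed

\sssec{}
The case $Z=M$ shows that $\sL[-h]$ is left t-exact. Proposition \ref{p:right} gives the right t-exactness of $\sL$ and the object $\CF_0$.

For $g=0$ take $\CF_1=\CF_0$. For $g\geq1$, we have shown that the top degree of $\sL^L(\CO_{\LS})$ is $h$. Let $\CF_1$ be its cohomology in that degree. By adjunction there is a non-zero map $\CO_{\LS}\to\sL(\CF_1)[-h]$. Its source is $\leq0$ and its target is $\geq0$, so $H^{-h}(\sL(\CF_1))\neq0$. This proves Theorem \ref{t:main}. \qed

\section{Proof of Theorem \ref{t:defect}}\label{s:defect}

We test $\sL(\CF)$ by mapping it to sheaves that live over the point $\eta$, and we estimate these maps with Proposition \ref{p:lower}. To do so we need a variant of $\sR$ that takes coherent complexes to compact objects.

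\ssec{A modification of the right adjoint}

\sssec{}
By \cite[Sects.~9.3 and 12.7]{AG}, a point of $X$ determines an action on $\IndCoh(\LS)$ of the monoidal category of $\cG$-equivariant $\on{Sym}(\check{\mathfrak g}[-2])$-modules. A module supported on the nilpotent cone acts by a functor with values in $\IndCoh_\Nilp(\LS)$.

Let $q_1,\dots,q_r$ be homogeneous generators of $\on{Sym}(\check{\mathfrak g})^\cG$, of degrees $d_i\geq1$. The Koszul complex
$$\bigotimes_i\on{Cone}\bigl(q_i:\mathbf 1[-2d_i]\to\mathbf 1\bigr)$$
is supported on the nilpotent cone. Let $\on{Kos}$ be the continuous endofunctor of $\IndCoh(\LS)$ by which it acts. There is a natural transformation $\on{Id}\to\on{Kos}$ whose cone is a finite extension of functors $\on{Id}[-a]$ with $a\geq1$. In particular, for a sheaf $E$,
\begin{equation}\label{e:Kos}
\on{Kos}(E)\geq0,\qquad H^0(\on{Kos}(E))\simeq E.
\end{equation}

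\sssec{}\label{sss:R'}
Put $\sR':=\sR\circ\on{Kos}$. This functor is continuous and has the following properties.
\begin{itemize}
\item It takes $\Coh(\LS)$ to compact objects, by (L4). On any chart these are bounded with coherent cohomologies.
\item It is left t-exact, by Proposition \ref{p:right}.
\item It takes coherent complexes supported over a closed point to $\bD_\Nilp$, by Lemma \ref{l:R}(b).
\end{itemize}

\ssec{The estimate over a point of $M$}

Let $\eta\in M$, let $Z$ be its closure, and put $d:=\dim Z$.

\begin{prop}\label{p:eta}
Let $E$ be a quasi-coherent sheaf on $\LS$, supported over $Z$, with $E\simeq E_\eta$. If $\CF\in\bD^{\leq0}$ has holonomic defect $\leq\delta$, then
$$\CHom(\CF,\sR'(E))\geq\tfrac d2-\delta.$$
\end{prop}

\sssec{Reduction steps}
A lower bound on cohomological degrees is preserved by limits and extensions. By smooth descent, it is enough to bound $\CHom(s^\dagger\CF,s^\dagger\sR'(E))$ for each chart $s$. Since $\sR'(E)\geq0$, we may replace $s^\dagger\CF$ by its individual cohomologies. Each of these is a filtered union of coherent modules $F$ of holonomic defect $\leq\delta$. So it suffices to prove that
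\begin{equation}\label{e:chart}
\CHom(F,s^\dagger\sR'(E))\geq\tfrac d2-\delta.
\end{equation}

As $F$ is compact, the class of sheaves $E$ satisfying \eqref{e:chart} is closed under filtered colimits and extensions. Our $E$ is the filtered colimit of the sheaves $E'_\eta$, where $E'$ runs over its coherent subsheaves. Each $E'$ has a finite filtration whose subquotients are killed by the ideal of $Z$. So we may assume that $E=E'_\eta$, where $E'$ is coherent and killed by the ideal of $Z$.

For a section $t$ of $\CO_\BP(e)$, $e>0$, that does not vanish at $\eta$, put
$$E'_t:=\underset{n}{\on{colim}}\ E'(\CO(ne)),$$
in the notation of \eqref{e:EA}. Then $E'_\eta$ is the filtered colimit of the sheaves $E'_t$. By generic flatness, we need only use those $t$ for which $Z_t:=Z\cap\{t\neq0\}$ is smooth and $E'$ is flat over $Z_t$. It remains to prove \eqref{e:chart} for such an $E'_t$.

\sssec{}
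Consider the functor
$$\Phi(A):=s^\dagger\sR'(E'(A)),\qquad A\in\Perf(\BP).$$
By Sect.~\ref{sss:R'}, it is $Z$-admissible and its values are bounded.

Let $m\in Z_t(k)$. Choose local coordinates $x_1,\dots,x_d,y_1,\dots,y_c$ on $\BP$ at $m$ such that the $x_i$ restrict to coordinates on $Z$. Near $m$, the object $k_m^\vee$ is the Koszul cochain complex of these functions, placed in degrees $[0,d+c]$. By flatness, the Koszul cochain complex of the $x_i$ with coefficients in $E'$ has cohomology only in degree $d$. Hence $E'(k_m^\vee)\geq d$. This object is supported over $m$. By Sect.~\ref{sss:R'} and (L3), the complex $\Phi(k_m^\vee)$ is holonomic and $\geq d$. For $m\notin Z$ it is zero.

Thus Proposition \ref{p:lower} applies. Since $\on{colim}_n\Phi(\CO(ne))\simeq s^\dagger\sR'(E'_t)$, it yields \eqref{e:chart}. This proves Proposition \ref{p:eta}. \qed

\ssec{End of the proof}

\sssec{}
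Put $K:=\sL(\CF)$; by Proposition \ref{p:right} we have $K\leq0$. Suppose that there are pairs $(a,\eta)$ with
$$H^a(K)_\eta\neq0,\qquad a>\delta-\tfrac12\dim\eta.$$
Choose one with $a$ maximal and, for that $a$, with $\dim\eta$ maximal. Put $E:=H^a(K)_\eta$.

By the maximality of $\dim\eta$, we have $E_{\eta'}=0$ for every proper generization $\eta'$ of $\eta$. So $E$ is supported over the closure of $\eta$. By the maximality of $a$, we have $K_\eta\leq a$. We obtain a map
$$K\to K_\eta\to E[-a]\to\on{Kos}(E)[-a],$$
which is non-zero on $H^a$ by \eqref{e:Kos}. By Lemma \ref{l:R}(a), it gives a non-zero class in $H^{-a}\CHom(\CF,\sR'(E))$. Proposition \ref{p:eta} then forces $-a\geq\frac12\dim\eta-\delta$, contrary to the choice of $(a,\eta)$. This proves Theorem \ref{t:defect}. \qed

\sssec{Proof of Corollary \ref{c:hol}}
By assumption, the object $\sL(\CF)_\eta$ is supported over $Z$. It is therefore isomorphic to $(\Gamma_Z\sL(\CF))_\eta$, which is $\geq-\cd(Z)$ by Theorem \ref{t:local}(a). It is also $\leq-\frac12\dim Z$, by Theorem \ref{t:defect}. Since it is non-zero, $\cd(Z)\geq\frac12\dim Z$. The opposite inequality is Theorem \ref{t:local}(b), and both assertions follow. \qed

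\end{document}
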